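\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bD{\mathbb{D}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\e{\varepsilon}
\def\SD{\mathbb{S}_{\mathbb{D}}}
\def\tod{\stackrel{d}{\to}}
\def\eqd{\stackrel{d}{=}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} \ignorespaces}{\unskip\ $\Box$\par\vspace{3mm}}

\begin{document}

\title{Existence and domain of attraction of stable L\'evy motions in the Skorokhod space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
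\noindent In this article, we determine the domain of attraction of the $\alpha$-stable L\'evy motion with values in the Skorokhod space $\bD=\bD([0,1])$, for every $\alpha\in(0,2)$ and every spectral measure. The partial sum process of an i.i.d.\ sequence in $\bD$ converges to such a motion if and only if the summands are regularly varying, their jumps at each fixed location have the tail predicted by the spectral measure, and the small summands are negligible. This removes both assumptions on the spectral measure from a theorem of Balan and Saidani, covers $\alpha=1$, strengthens the topology, and supplies the converse. The main step is an invariance principle for arbitrary row-wise i.i.d.\ arrays in $\bD$: if the row sums converge in the $J_1$ topology, then the partial sum processes converge in the two-parameter Skorokhod topology. It follows that every non-degenerate c\`adl\`ag $\alpha$-stable process is regularly varying, as conjectured by Roueff and Soulier. For $\alpha\geq1$ the motion need not exist, and we find the exact rate of approximation by step functions which guarantees that it does.
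\end{abstract}

\tableofcontents

\section{Introduction}

Sums of heavy-tailed random vectors are completely understood. For $\alpha\in(0,2)$, the normalized sums of independent and identically distributed (i.i.d.) vectors converge to a non-degenerate $\alpha$-stable law exactly when the vectors are regularly varying with index $\alpha$. In this case the whole partial sum process converges to an $\alpha$-stable L\'evy motion (see \cite{resnick07,skorokhod57}). When each observation is a curve which may have jumps, such as the daily load profile of a network, the natural state space is the space $\bD$ of c\`adl\`ag functions on $[0,1]$. The theory for separable Banach spaces \cite{araujo-gine80,deacosta82} does not cover this case: $\bD$ is not separable for the uniform norm, and addition is not continuous for Skorokhod's $J_1$ topology.

Several sufficient conditions for convergence in $\bD$ are known; see Hahn \cite{hahn78} for Gaussian limits and Bloznelis \cite{bloznelis96} for stable limits. Roueff and Soulier \cite{RS15} proved a stable limit theorem for regularly varying summands with $\alpha\in(1,2)$. They assume that the spectral measure has no fixed discontinuities and that the small summands are negligible. Balan and Saidani \cite{BS18} introduced the $\bD$-valued $\alpha$-stable L\'evy motion for $\alpha\neq1$, and proved the functional limit theorem under stronger hypotheses of the same kind.

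The purpose of this article is to replace these hypotheses by necessary and sufficient conditions. We show that: {\em (i)} convergence at one time always implies functional convergence; {\em (ii)} the domain of attraction is described by regular variation and two further conditions, neither of which can be omitted; {\em (iii)} for $\alpha\geq 1$, existence of the limit is a real restriction on the spectral measure, for which there is a sharp sufficient condition.

We first fix some notation. The space $\bD$ carries the $J_1$ topology and its Borel $\sigma$-field, which is generated by the evaluations at the points of any dense set containing $1$. We write $\|x\|=\sup_s|x(s)|$, $\SD=\{x\in\bD;\|x\|=1\}$, $B_\e=\{x\in\bD;\|x\|>\e\}$ and $\Delta x(s)=x(s)-x(s-)$. Billingsley's complete metric $d^0_{J_1}$ satisfies $d^0_{J_1}(x,y)\leq\|x-y\|$ (see Section 12 of \cite{billingsley99}). Expectations of random elements in $\bD$ are taken pointwise.

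For $\alpha\in(0,2)$, we consider the measures on $\bD$ of the form
\begin{equation}
\label{def-nu}
\nu(A)=c\int_{\SD}\int_0^\infty 1_A(rz)\,\alpha r^{-\alpha-1}dr\,\Gamma_1(dz),
\end{equation}
where $c>0$ and the {\em spectral measure} $\Gamma_1$ is a probability measure on $\SD$. We let $\chi(x)=0$ if $\alpha<1$, $\chi(x)=x1_{\{\|x\|\leq1\}}$ if $\alpha=1$, and $\chi(x)=x$ if $\alpha>1$.

\begin{definition}
\label{def-Levy}
A {\em $\bD$-valued L\'evy process} is a family $Z=\{Z(t)\}_{t\geq0}$ of random elements in $\bD$ with $Z(0)=0$ and with independent and stationary increments. It is an {\em $\alpha$-stable L\'evy motion corresponding to $\nu$} if
\begin{equation}
\label{chf}
E\big(e^{i\ell(Z(t))}\big)=\exp\left\{t\int_{\bD}\big(e^{i\ell(x)}-1-i\ell(\chi(x))\big)\nu(dx)\right\}
\end{equation}
for all $t\geq0$ and all functionals $\ell(x)=\sum_{j=1}^m u_jx(s_j)$, with $u_j\in\bR$ and $s_j\in[0,1]$.
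\end{definition}

For $\alpha\neq1$, this is Definition 1.1 of \cite{BS18}. As in that paper, $\bD([0,\infty);\bD)$ is the Skorokhod space of $\bD$-valued functions which are c\`adl\`ag for $J_1$, and $\bD_u([0,\infty);\bD)$ consists of those which are c\`adl\`ag for the uniform norm. We let $\bD_T=\bD_u([0,T];\bD)$, with the two-parameter Skorokhod topology (see Section \ref{section-DT}). This topology is strictly stronger than that of $\bD([0,T];\bD)$, because one deformation of the space variable must serve for all times.

Our first result extends to $\bD$ the invariance principle of Skorokhod \cite{skorokhod57}; see de Acosta \cite{deacosta82} for separable Banach spaces. The limit may have a Gaussian part and fixed discontinuities.

\begin{theorem}
\label{main1}
Let $k_n\to\infty$ be integers, and for each $n$ let $(X_{n,i})_{i\geq1}$ be i.i.d.\ random elements in $\bD$. Suppose that $\sum_{i=1}^{k_n}X_{n,i}\tod Y$ in $\bD$. Then there is a $\bD$-valued L\'evy process $Z$ with paths in $\bD_u([0,\infty);\bD)$ such that $Z(1)\eqd Y$ and
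$$\sum_{i=1}^{[k_n\cdot]}X_{n,i}\tod Z(\cdot)$$
in $\bD_T$ for every $T>0$, and hence also in $\bD([0,\infty);\bD)$.
\end{theorem}

We come next to the domain of attraction. The following is an equivalent form of the notion of regular variation of \cite{dehaan-lin01,hult-lindskog05}.

\begin{definition}
Let $0<a_n\uparrow\infty$ and let $\nu$ be given by \eqref{def-nu}. For a random element $X$ in $\bD$, put $\mu_n=nP(X/a_n\in\cdot)$. We write $X\in{\rm RV}(\{a_n\},\nu)$ if $\mu_n(\cdot\cap B_\e)$ converges weakly to $\nu(\cdot\cap B_\e)$ for every $\e>0$.
\end{definition}

Let $X,(X_i)_{i\geq1}$ be i.i.d.\ random elements in $\bD$, and define
$$S_n(t)=\sum_{i=1}^{[nt]}\Big(\frac{X_i}{a_n}-E\chi\Big(\frac{X}{a_n}\Big)\Big),\qquad
R_{n,\e}=\frac1{a_n}\sum_{i=1}^nX_i1_{\{\|X_i\|\leq a_n\e\}}.$$
When $\alpha>1$, any statement about $S_n$ includes the requirement $E\|X\|<\infty$. For a regularly varying $X$, we consider two assumptions.

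\vspace{2mm}
{\em Assumption J.} For every $s\in(0,1)$,
$$\lim_{r\to\infty}\frac{P(|\Delta X(s)|>r)}{P(\|X\|>r)}=\int_{\SD}|\Delta z(s)|^\alpha\,\Gamma_1(dz).$$

{\em Assumption N.} For every $\delta>0$,
$$\lim_{\e\downarrow0}\limsup_{n\to\infty}P(\|R_{n,\e}-ER_{n,\e}\|>\delta)=0.$$

We call $\nu$ the {\em L\'evy measure} of an $\alpha$-stable process $Y$ if its finite-dimensional projections, with the origin removed, are the L\'evy measures of the finite-dimensional distributions of $Y$. The process $Y$ is {\em non-degenerate} if it is not deterministic. Our main result is the following.

\begin{theorem}
\label{main2}
Let $\alpha\in(0,2)$ and $0<a_n\uparrow\infty$. The following statements are equivalent.\\
a) For some $b_n\in\bD$, the sequence $a_n^{-1}\sum_{i=1}^nX_i-b_n$ converges in distribution in $\bD$ to a non-degenerate $\alpha$-stable process $Y$.\\
b) $X\in{\rm RV}(\{a_n\},\nu)$ for some $\nu$ of the form \eqref{def-nu}, and Assumptions J and N hold.\\
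c) $S_n\tod Z$ in $\bD_T$ for all $T>0$, where $Z$ is an $\alpha$-stable L\'evy motion.\\
d) $S_n\tod Z$ in $\bD([0,\infty);\bD)$, where $Z$ is an $\alpha$-stable L\'evy motion.

In this case, $\nu$ is the L\'evy measure of $Y$, and $Z$ corresponds to $\nu$. Moreover, for $X\in{\rm RV}(\{a_n\},\nu)$, Assumption N is automatic if $\alpha<1$, and the relation in Assumption J is automatic at every $s$ such that $\Gamma_1(\Delta z(s)\neq0)=0$.
\end{theorem}

Theorem 1.5 of \cite{BS18} obtains d) for $\alpha\neq1$ from regular variation and the following hypotheses: $\Gamma_1(z(s)=0)=0$ for all $s$ (called there {\em Assumption A}), $\Gamma_1(\Delta z(s)\neq0)=0$ for all $s$ ({\em Assumption B}), and, if $\alpha>1$, a maximal version of Assumption N. Assumption N itself is Condition (A-ii) of \cite{RS15}. Thus Assumption A is not needed, Assumption J is the exact substitute for Assumption B, and the condition of \cite{RS15} is necessary as well as enough for functional convergence.

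The implication a) $\Rightarrow$ b) also proves the conjecture made at the end of Section 1 of \cite{RS15}, where it is established under moment conditions on the increments. (The assertion appears without proof in the introduction of \cite{davydov-dombry12}.)

\begin{corollary}
\label{cor-RV}
Let $\alpha\in(0,2)$. Every non-degenerate $\alpha$-stable process $Y$ with paths in $\bD$ has a L\'evy measure $\nu$ of the form \eqref{def-nu}, and $Y\in{\rm RV}(\{n^{1/\alpha}\},\nu)$.
\end{corollary}

Our last result concerns existence. For $m\geq1$, let $e_m(x)$ be the uniform distance from $x$ to the set of step functions in $\bD$ with at most $2^m$ jumps. The map $e_m$ is $J_1$-continuous, and $e_m(x)\to0$ for every $x\in\bD$. A {\em rate} is a non-increasing sequence $\theta=(\theta_m)_{m\geq1}$ in $(0,1]$ which tends to $0$. We put
$$|x|_\theta=\|x\|\vee\sup_{m\geq1}\frac{e_m(x)}{\theta_m}.$$

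\begin{theorem}
\label{main3}
a) An $\alpha$-stable L\'evy motion corresponding to $\nu$ exists if and only if the process on $[0,1]$ specified by \eqref{chf} with $t=1$ has a c\`adl\`ag version. Every such motion has a modification with paths in $\bD_u([0,\infty);\bD)$. If $\alpha<1$, the motion exists for every $\nu$.\\
b) Let $\alpha\in[1,2)$ and let $\theta$ be a rate. The motion exists for every $\nu$ with $\int|z|_\theta^\alpha\,\Gamma_1(dz)<\infty$ if and only if
\begin{equation}
\label{series-cond}
\sum_{m\geq1}m^{-1/\alpha}\theta_m<\infty.
\end{equation}
If \eqref{series-cond} fails, there is a counterexample in which $\Gamma_1$ satisfies Assumptions A and B and $|z|_\theta=1$ for $\Gamma_1$-almost all $z$.
\end{theorem}

The same condition gives a test for Assumption N (Theorem \ref{test-N}), which covers paths of finite $q$-variation for any $q<\infty$. It plays in $\bD$ the role of the entropy conditions of Marcus and Pisier \cite{marcus-pisier84} for continuous stable processes. Condition \eqref{series-cond} is sharp for the class of all spectral measures with a given rate; we do not claim that it is necessary for an individual measure.

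\begin{remark}
Theorem 1.3.a) of \cite{BS18} asserts that the motion exists under Assumption A alone. By Theorem \ref{main3}.b), this is not correct for $\alpha>1$. The step which fails is the tightness claim in the proof of Lemma 3.11 of \cite{BS18}, which needs a negligibility condition. The obstruction is familiar from the theory of stable type of Banach spaces; see Chapter 9 of \cite{ledoux-talagrand91} and the discussion in \cite{davydov-dombry12}. Under the hypotheses of Theorem 1.5 of \cite{BS18} the motion does exist, by Theorem \ref{main2}.
\end{remark}

The main difficulty is that $J_1$ convergence allows a jump of the limit at a fixed location to be approached from random locations, which ruins addition. We show that this cannot happen for sums of i.i.d.\ terms. The reason is that an infinitely divisible law on $\bR^2$ which is carried by the union of the two axes is carried by one of them.

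Section \ref{section-D} contains the topological tools. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{section-invariance}, \ref{section-approximation} and \ref{section-existence}. Section \ref{section-examples} gives examples, and Appendix \ref{appendixA} states three results quoted from the literature.

\section{C\`adl\`ag functions and their jumps}
\label{section-D}

In this section, we describe the space $\bD_T$ and give a condition under which independent convergent sequences in $\bD$ can be added.

\subsection{The space $\bD_T$}
\label{section-DT}

For $x\in\bD_T$, write $x(t,s)=x(t)(s)$ and $\|x\|_T=\sup_{t\leq T}\|x(t)\|$. The {\em cells} of a partition $0=t_0<\dots<t_r=T$ are the intervals $[t_{i-1},t_i)$ and the set $\{T\}$. The partition is {\em $\delta$-sparse} if $t_i-t_{i-1}>\delta$ for all $i$. A {\em grid} is a pair of partitions, of $[0,T]$ and of $[0,1]$, and its cells are the products of their cells. The space $\bD_T$ is the uniform closure of the functions which are constant on the cells of some grid. It is therefore the two-parameter Skorokhod space of \cite{bickel-wichura71,straf72}.

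Let $\Lambda_T$ be the set of increasing homeomorphisms of $[0,T]$. By definition, $x_n\to x$ in $\bD_T$ if there are $\rho_n\in\Lambda_T$ and $\lambda_n\in\Lambda_1$, converging uniformly to the identity, such that
\begin{equation}
\label{conv-DT}
\sup_{t\leq T}\|x_n(\rho_n(t))\circ\lambda_n-x(t)\|\to0.
\end{equation}
Let $w_T'(x,\delta)$ be the infimum, over all grids made of two $\delta$-sparse partitions, of the largest oscillation of $x$ on a cell. We use the following facts from \cite{bickel-wichura71,straf72}. The space $\bD_T$ is Polish, and its Borel $\sigma$-field is generated by the evaluations. A sequence $(\Sigma_n)$ of random elements in $\bD_T$ is tight if $(\|\Sigma_n\|_T)$ is tight and
\begin{equation}
\label{tight-DT}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P(w_T'(\Sigma_n,\delta)>\e)=0\quad\mbox{for all }\e>0.
\end{equation}

\begin{lemma}
\label{compare}
Convergence in $\bD_T$ implies convergence in $\bD([0,T];\bD)$. Convergence in distribution in $\bD_T$ for all $T>0$ implies convergence in distribution in $\bD([0,\infty);\bD)$.
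\end{lemma}

\begin{pf}
Assume \eqref{conv-DT} and let $t_n\in[0,T]$. Every subsequence has a further subsequence along which $x(t_n)$ converges uniformly to some $y\in\bD$. Along it, both $x(t_n)$ and $x_n(\rho_n(t_n))$ converge to $y$ in $J_1$. Hence $\sup_t d^0_{J_1}(x_n(\rho_n(t)),x(t))\to0$. The second statement follows by Theorem 2.8 of \cite{whitt80}.
\end{pf}

The converse of the first statement fails: take $x_n(t)=1_{[1/2,1]}$ for $t<T/2$ and $x_n(t)=1_{[1/2+1/n,1]}$ for $t\geq T/2$.

\subsection{Aligned sequences}

For $x\in\bD$, let $w(x,I)$ be the oscillation of $x$ on $I\cap[0,1]$ (zero if this set is empty), and put
\begin{align*}
w''(x,\delta)&=\sup_{s\leq u\leq s'\leq s+\delta}|x(u)-x(s)|\wedge|x(s')-x(u)|,\\
v(x,p,\delta)&=w(x,[p-\delta,p))\vee w(x,[p,p+\delta]).
\end{align*}
The supremum defining $w''$ can be restricted to rational points, and $v(\cdot,p,\delta)$ is a seminorm. A sequence $(U_n)$ is tight in $\bD$ if and only if $(\|U_n\|)$ is tight and the analogue of \eqref{tight-DT} holds for $w''(U_n,\delta)$, $v(U_n,0,\delta)$ and $v(U_n,1,\delta)$ (Theorems 12.4 and 13.2 of \cite{billingsley99}). For a random element $Y$ in $\bD$, we let $\cC_Y$ consist of $0$, $1$ and the points at which $Y$ is a.s.\ continuous. Its complement is countable.

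Suppose that $x_n\to x$ in $\bD$, and let $\lambda_n\in\Lambda_1$ tend to the identity with $\|x_n\circ\lambda_n-x\|\to0$. For $p\in(0,1)$ and $\sigma_n=\lambda_n(p)$, we have $\sigma_n\to p$ and
\begin{equation}
\label{local}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{|s-p|\leq\delta}\big|x_n(s)-x(p-)-\Delta x(p)1_{\{s\geq\sigma_n\}}\big|=0.
\end{equation}
Comparing $x_n$ with the one-step function in \eqref{local}, we see that for any $p_n\to p$,
\begin{gather}
\label{local-jump}
\Delta x_n(p_n)=\Delta x(p)1_{\{\sigma_n=p_n\}}+o(1),\\
\label{local-v}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Big|v(x_n,p_n,\delta)-|\Delta x_n(p_n)-\Delta x(p)|\Big|=0.
\end{gather}

\begin{definition}
Let $\kappa_n:[0,1]\to[0,1]$ be deterministic maps which fix $0$ and $1$ and converge pointwise to the identity. A sequence $(U_n)$ of random elements in $\bD$ is {\em aligned along} $(\kappa_n)$ if, for all $p\in[0,1]$ and $\e>0$,
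$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\big(v(U_n,\kappa_n(p),\delta)>\e\big)=0.$$
\end{definition}

This property depends only on the laws of the $U_n$. It can therefore be checked on a Skorokhod representation, by means of the next lemma.

\begin{lemma}
\label{aligned-equiv}
Suppose that $U_n\to U$ a.s.\ in $\bD$. Then $(U_n)$ is aligned along $(\kappa_n)$ if and only if $\Delta U_n(\kappa_n(p))\to\Delta U(p)$ in probability for every $p\in(0,1)$.
\end{lemma}

\begin{pf}
At $p=0$ and $p=1$ the defining condition follows from tightness. For $p\in(0,1)$, apply \eqref{local-v} and Fatou's lemma.
\end{pf}

\begin{lemma}
\label{joint}
For each $n$, let $U_{n,1},\dots,U_{n,L}$ be independent random elements in $\bD$. Suppose that $U_{n,l}\tod U_l$ for each $l$, and that the $L$ sequences are aligned along the same $(\kappa_n)$. Then $(U_{n,l})_{l\leq L}\tod(U_l)_{l\leq L}$ in the $J_1$ topology of $\bD([0,1];\bR^L)$, with $U_1,\dots,U_L$ independent. In particular, $\sum_lU_{n,l}\tod\sum_lU_l$ in $\bD$.
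\end{lemma}

\begin{pf}
Taking a product of Skorokhod representations, we may assume that $U_{n,l}\to U_l$ a.s.\ for each $l$. Let $F$ be the countable set $[0,1]\setminus\bigcap_l\cC_{U_l}$. By independence and Fubini's theorem, a.s.\ no two of the $U_l$ jump at the same point of $(0,1)\setminus F$. By Lemma \ref{aligned-equiv}, every subsequence has a further subsequence along which, a.s., $\Delta U_{n,l}(\kappa_n(p))\to\Delta U_l(p)$ for all $p\in F$ and all $l$.

Fix an outcome with these properties. For each $p\in(0,1)$, relation \eqref{local} then holds for all $L$ coordinates with a common $\sigma_n$. For $p\in F$ we can take $\sigma_n=\kappa_n(p)$, by \eqref{local-jump}. For $p\notin F$ at most one coordinate has a jump, and the choice of $\sigma_n$ is irrelevant for the others. By compactness of $[0,1]$, the moduli $w''$ of the vector functions satisfy $\lim_\delta\limsup_nw''=0$. Boundedness and the conditions at $0$ and $1$ hold coordinatewise. So the vector functions are relatively compact, and their only possible limit is $(U_l)_{l\leq L}$. (This pathwise step is a form of Proposition VI.2.2 of \cite{jacod-shiryaev03}.)
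\end{pf}

\section{Invariance principle: proof of Theorem \ref{main1}}
\label{section-invariance}

In this section, we work under the hypotheses of Theorem \ref{main1}. We write
$$\Sigma_{n,k}=\sum_{i=1}^kX_{n,i},\qquad \Sigma_n(t)=\Sigma_{n,[k_nt]},\qquad Y_n=\Sigma_n(1).$$

\subsection{Location of the fixed jumps}

The following result is the key to both Theorem \ref{main1} and the necessity of Assumption J.

\begin{proposition}
\label{anchors}
The sequence $(Y_n)$ is aligned along some $(\kappa_n)$.
\end{proposition}

\begin{pf}
We may assume that $Y_n\to Y$ a.s. Fix $p\in(0,1)$ and let $\zeta=\Delta Y(p)$. By Lemma \ref{aligned-equiv}, we need deterministic points $p_n\to p$ such that $\Delta Y_n(p_n)\to\zeta$ in probability. If $\zeta=0$ a.s., we take $p_n=p$ and use \eqref{local-jump}.

Otherwise, let $Q=P(\cdot\,|\,\zeta\neq0)$. Let $\sigma_n$ be the point nearest to $p$ at which $|\Delta Y_n|>|\zeta|/2$, taking the left one in case of a tie. If $\zeta=0$ or there is no such point, let $\sigma_n=p$. Almost surely, $\sigma_n\to p$ and \eqref{local} holds for $Y_n$, $Y$ and this $\sigma_n$. We claim that
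\begin{equation}
\label{dichotomy}
\eta_n:=\sup_u\big(Q(\sigma_n\leq u)\wedge Q(\sigma_n>u)\big)\to0.
\end{equation}

Suppose that, along a subsequence, $Q(\sigma_n\leq u_n)\geq\eta$ and $Q(\sigma_n>u_n)\geq\eta$ for some $\eta>0$. Choose $\delta_n\downarrow0$ with $P(|\sigma_n-p|\geq\delta_n)\to0$. Then $|u_n-p|<\delta_n$ for large $n$, and by \eqref{local},
$$\big(Y_n(u_n)-Y_n(p-\delta_n),\,Y_n(p+\delta_n)-Y_n(u_n)\big)-\zeta\big(1_{\{\sigma_n\leq u_n\}},1_{\{\sigma_n>u_n\}}\big)\to0$$
in probability. Along a further subsequence, the laws of these two vectors converge to a common limit $\mu$. The second vector shows that $\mu$ is carried by the union $A$ of the two axes of $\bR^2$. If $r>0$ satisfies $Q(|\zeta|<r)<\eta/2$, it also shows that $\mu$ charges both closed sets $\{|y_1|\geq r\}$ and $\{|y_2|\geq r\}$.

The first vector is distributed as a sum of $k_n$ i.i.d.\ vectors. So $\mu$ is infinitely divisible (Theorem \ref{th-Sk}), and we can write $\mu=\mu'*\mu'$. The support $K$ of $\mu'$ satisfies $K+K\subset A$. Hence $K\subset A$, and $K$ cannot contain non-zero points of both axes. Thus $\mu$ is carried by a single axis. This contradiction proves \eqref{dichotomy}.

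Let $p_n$ be a median of $\sigma_n$ under $Q$, so that $p_n\to p$. When $\eta_n<1/2$, we have $Q(\sigma_n>p_n)\leq\eta_n$, and $Q(\sigma_n\leq u)\leq\eta_n$ for every $u<p_n$. Therefore $Q(\sigma_n=p_n)\geq1-2\eta_n$, and \eqref{local-jump} gives the conclusion.
\end{pf}

\subsection{Maximal estimates}

Fix $(\kappa_n)$ as in Proposition \ref{anchors}. By Montgomery-Smith's inequality (Theorem \ref{th-MS}),
\begin{gather}
\label{max-norm}
\Big(\max_{k\leq k_n}\|\Sigma_{n,k}\|\Big)_{n\geq1}\quad\mbox{is tight},\\
\label{max-v}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\max_{k\leq k_n}v(\Sigma_{n,k},\kappa_n(p),\delta)>\e\Big)=0\quad\mbox{for all }p\in[0,1],\ \e>0.
\end{gather}
The modulus $w''$ is not a seminorm. For it, we adapt the proof of Ottaviani's inequality.

\begin{lemma}
\label{max-w}
For every $\e>0$, $\lim_{\delta\downarrow0}\limsup_nP(\max_{k\leq k_n}w''(\Sigma_{n,k},\delta)>2\e)=0$.
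\end{lemma}

\begin{pf}
Call a pair $(s,u)$ {\em $n$-quiet} if $P(|\Sigma_{n,k}(u)-\Sigma_{n,k}(s)|>\e)\leq1/4$ for all $k\leq k_n$. By \eqref{max-v}, each $p\in[0,1]$ has a radius $r_p>0$ such that, for large $n$, every pair in $[\kappa_n(p)-3r_p,\kappa_n(p))$ and every pair in $[\kappa_n(p),\kappa_n(p)+3r_p]$ is $n$-quiet. Choose a finite set $F$ such that the intervals $(p-r_p,p+r_p)$, $p\in F$, cover $[0,1]$. Let $\delta<\min_Fr_p$. Let $n$ be so large that the preceding property holds and $|\kappa_n(p)-p|<r_p$, for all $p\in F$.

Let $q_n(x)$ be the supremum of $|x(u)-x(s)|\wedge|x(s')-x(u)|$ over the rational triples $s\leq u\leq s'\leq s+\delta$ for which $(s,u)$ and $(u,s')$ are both $n$-quiet. Then
\begin{equation}
\label{split}
w''(x,\delta)\leq q_n(x)\vee\max_{p\in F}v(x,\kappa_n(p),\delta).
\end{equation}
Indeed, given a triple, choose $p\in F$ with $|u-p|<r_p$. The three points are within $3r_p$ of $\kappa_n(p)$. If $\kappa_n(p)\notin(s,s']$, both pairs are $n$-quiet. Otherwise, one of the two increments is at most $v(x,\kappa_n(p),\delta)$.

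Let $\tau$ be the first $k$ with $q_n(\Sigma_{n,k})>2\e$. On $\{\tau=k\}$, $k\leq k_n$, select the first triple, in a fixed enumeration, which witnesses this inequality. The triple depends only on $X_{n,1},\dots,X_{n,k}$. The remainder $Y_n-\Sigma_{n,k}$ is independent of these and has the law of $\Sigma_{n,k_n-k}$. With conditional probability at least $1/2$, both of its increments on the triple are at most $\e$ in modulus, and then $w''(Y_n,\delta)>\e$. Hence
$$P\Big(\max_{k\leq k_n}q_n(\Sigma_{n,k})>2\e\Big)\leq2P(w''(Y_n,\delta)>\e).$$
We conclude by \eqref{max-v}, \eqref{split} and the tightness of $(Y_n)$.
\end{pf}

\begin{lemma}
\label{small-time}
For every $\e>0$, $\lim_{h\downarrow0}\limsup_nP(\max_{k\leq hk_n}\|\Sigma_{n,k}\|>\e)=0$.
\end{lemma}

\begin{pf}
Let $G\subset\cC_Y$ be a finite set which contains $0$ and $1$ and has gaps at most $\delta$. Then $\|x\|\leq\max_{s\in G}|x(s)|+w''(x,\delta)$ for all $x\in\bD$. For $s\in G$ we have $Y_n(s)\tod Y(s)$, so $\Sigma_n(\cdot,s)$ converges to a real L\'evy process by Theorem \ref{th-Sk}. Thus $\lim_{h\downarrow0}\limsup_nP(\sup_{t\leq h}|\Sigma_n(t,s)|>\e/2)=0$. Now let $\delta\downarrow0$ and use Lemma \ref{max-w}.
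\end{pf}

\subsection{Tightness and identification of the limit}

\begin{proposition}
\label{tightness}
For every $T>0$, the sequence $(\Sigma_n)$ is tight in $\bD_T$.
\end{proposition}

\begin{pf}
Cutting the sum into blocks of length $k_n$ and using \eqref{max-norm}, we see that $(\|\Sigma_n\|_T)$ is tight. To prove \eqref{tight-DT}, fix $\e,\eta>0$. Let $\tau_{n,0}=0$ and
$$\tau_{n,l}=\min\{k>\tau_{n,l-1};\ \|\Sigma_{n,k}-\Sigma_{n,\tau_{n,l-1}}\|>\e\ \mbox{ or }\ k=\tau_{n,l-1}+k_n\}.$$
Put $U_{n,l}=\Sigma_{n,\tau_{n,l}}-\Sigma_{n,\tau_{n,l-1}}$. The pairs $(\tau_{n,l}-\tau_{n,l-1},U_{n,l})$, $l\geq1$, are i.i.d. By Lemma \ref{small-time}, there is $h\in(0,1)$ such that $P(\tau_{n,1}>hk_n)\geq1/2$ for large $n$. By comparison with a binomial variable, we can fix $L$ such that $P(\tau_{n,L}\leq Tk_n)<\eta$ for large $n$.

The element $U_{n,1}$ is one of the sums $\Sigma_{n,k}$, $k\leq k_n$. By \eqref{max-norm}, \eqref{max-v} and Lemma \ref{max-w}, the sequence $(U_{n,1})_n$ is tight in $\bD$ and aligned along $(\kappa_n)$. Lemma \ref{joint}, applied along subsequences, shows that the vectors $(U_{n,l})_{l\leq L}$ are tight in $\bD([0,1];\bR^L)$. By this and Lemma \ref{small-time}, there is $\delta\in(0,T/2)$ such that, for large $n$, each of the following events has probability at least $1-\eta$:\\
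{\em (i)} there is a $\delta$-sparse partition of $[0,1]$ on whose cells each of $U_{n,1},\dots,U_{n,L}$ oscillates by at most $\e/L$;\\
{\em (ii)} $\tau_{n,l}-\tau_{n,l-1}>\delta k_n$ for all $l\leq L$;\\
{\em (iii)} $\|\Sigma_n(t)-\Sigma_n(T-2\delta)\|\leq\e$ for all $t\in[T-2\delta,T]$.

Suppose that these events occur and that $\tau_{n,L}>Tk_n$. Let $\widehat\Sigma_n(t)$ be the sum of the $U_{n,l}$ with $\tau_{n,l}/k_n\leq t\wedge(T-2\delta)$. By the definition of the stopping times and {\em (iii)}, $\|\Sigma_n-\widehat\Sigma_n\|_T\leq2\e$. By {\em (i)} and {\em (ii)}, $w_T'(\widehat\Sigma_n,\delta)\leq\e$. Thus $P(w_T'(\Sigma_n,\delta)>5\e)\leq4\eta$ for large $n$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}]
Let $Z^T$ be a subsequential limit of $(\Sigma_n)$ in $\bD_T$. For $x\in\bD_T$, the maps $t\mapsto x(t,\cdot)$ and $s\mapsto x(\cdot,s)$ are c\`adl\`ag for the uniform norms. So there are countable sets $F_1\subset(0,T)$ and $F_2\subset(0,1)$ such that the evaluation at $(t,s)$ is a.s.\ continuous at $Z^T$ whenever $t\notin F_1$ and $s\notin F_2$.

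Let $s_1,\dots,s_m\in\cC_Y\setminus F_2$. By Theorem \ref{th-Sk}, the process $(Z^T(\cdot,s_j))_{j\leq m}$ has the finite-dimensional distributions of the L\'evy process whose law at time $1$ is that of $(Y(s_j))_{j\leq m}$. This holds first at times outside $F_1$, and then at all times by right-continuity. Hence the law of $Z^T$ does not depend on the subsequence, $Z^T$ has independent and stationary increments, and $Z^1(1)\eqd Y$.

Define $Z$ on $[0,\infty)$ by concatenating independent copies of $Z^1$. The same description of the finite-dimensional distributions shows that its restriction to $[0,T]$ has the law of $Z^T$. The last assertion follows from Lemma \ref{compare}.
\end{pf}

\begin{corollary}
\label{embedding}
If $Y$ is a random element in $\bD$ with infinitely divisible finite-dimensional distributions, there is a $\bD$-valued L\'evy process $Z$ with paths in $\bD_u([0,\infty);\bD)$ and $Z(1)\eqd Y$.
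\end{corollary}

\begin{pf}
The step processes $s\mapsto Y([ns]/n)$ converge to $Y$ in $\bD$ (Lemma 3 in Section 12 of \cite{billingsley99}). The $n$-th of them is a linear image of an infinitely divisible vector, so it is distributed as a sum of $n$ i.i.d.\ elements in $\bD$. Apply Theorem \ref{main1}.
\end{pf}

\section{Domain of attraction: proof of Theorem \ref{main2}}
\label{section-approximation}

In this section, we prove that b) $\Rightarrow$ c) $\Rightarrow$ d) $\Rightarrow$ a) $\Rightarrow$ b). The first implication uses the separation of large and small summands, as in \cite{BS18,resnick07,RS15}. Thanks to Theorem \ref{main1}, we need it only at time $t=1$.

\subsection{Consequences of regular variation}
\label{section-RV}

In this subsection, we assume only that $X\in{\rm RV}(\{a_n\},\nu)$. By the portmanteau theorem,
\begin{equation}
\label{portmanteau}
\limsup_{n\to\infty}\mu_n(C)\leq\nu(C)\quad\mbox{if $C$ is closed and contained in some $B_\e$.}
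\end{equation}
For $j\geq1$, $r>0$ and a closed interval $I\subset(0,1)$, possibly a single point, let $C_j(I,r)$ be the set of functions with at least $j$ jumps of modulus $\geq r$ in $I$. This set is contained in $B_{r/3}$. It is closed: if $x_n\circ\lambda_n\to x$ uniformly, the jumps of $x_n\circ\lambda_n$ of modulus $\geq r$ are eventually located among the finitely many points where $|\Delta x|>r/2$.

Put $\gamma(p)=c\int|\Delta z(p)|^\alpha\Gamma_1(dz)$, so that $\nu(|\Delta x(p)|>r)=\nu(|\Delta x(p)|\geq r)=\gamma(p)r^{-\alpha}$. Since $nP(\|X\|>a_nr)\to cr^{-\alpha}$, Assumption J at $p$ implies that
\begin{equation}
\label{J-seq}
\mu_n(|\Delta x(p)|>r)\to\gamma(p)r^{-\alpha}
\end{equation}
for all $r>0$, and hence the same with $\geq r$. Conversely, \eqref{J-seq} with $r=1$ implies Assumption J at $p$, by monotonicity of the two tails between $a_n$ and $a_{n+1}$. If $\gamma(p)=0$, then \eqref{J-seq} follows from \eqref{portmanteau} applied to $C_1(\{p\},r)$.

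By Karamata's theorem, for $q>\alpha$,
\begin{equation}
\label{karamata}
\int_{\|x\|\leq\e}\|x\|^q\mu_n(dx)\to\frac{c\alpha}{q-\alpha}\,\e^{q-\alpha}.
\end{equation}
If $\alpha<1$, the choice $q=1$ gives $\lim_{\e\downarrow0}\limsup_nE\|R_{n,\e}\|=0$, so Assumption N holds. We have proved the last sentence of Theorem \ref{main2}.

\begin{lemma}
\label{desym}
Let $R'_{n,\e}$ be an independent copy of $R_{n,\e}$. Assumption N holds if, for every $\delta>0$, $\lim_{\e\downarrow0}\limsup_nP(\|R_{n,\e}-R'_{n,\e}\|>\delta)=0$.
\end{lemma}

\begin{pf}
By Chebyshev's inequality and \eqref{karamata} with $q=2$, for small $\e$ and large $n$ we have $\sup_sP(|R'_{n,\e}(s)-ER_{n,\e}(s)|>\delta)\leq1/2$. Condition on $R_{n,\e}$ and select a rational point at which $|R_{n,\e}-ER_{n,\e}|>2\delta$, if there is one. This gives
$P(\|R_{n,\e}-ER_{n,\e}\|>2\delta)\leq2P(\|R_{n,\e}-R'_{n,\e}\|>\delta)$.
\end{pf}

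\subsection{Sufficiency}

In this subsection, we assume b). Fix $\e\in(0,1)$. Let $U_n$ and $U$ have the laws obtained by normalizing the restrictions of $\mu_n$ and $\nu$ to $B_\e$. Then $U_n\tod U$.

\begin{lemma}
\label{big}
The sequence $(U_n)$ is aligned along the identity, and $\|E\chi(U_n)-E\chi(U)\|\to0$.
\end{lemma}

\begin{pf}
We may assume that $U_n\to U$ a.s. Fix $p\in(0,1)$ and $r>0$, and let $C=C_1(\{p\},r)$. By Assumption J, $\mu_n(C)\to\nu(C)$. Applying \eqref{portmanteau} to $C\setminus B_\e$, we get $\liminf_n\mu_n(C\cap B_\e)\geq\nu(C\cap B_\e)$, and so $\liminf_nP(U_n\in C)\geq P(U\in C)$. As $C$ is closed, $P(U_n\in C,U\notin C)\to0$. Hence
$$P(|\Delta U(p)|\geq r,\ |\Delta U_n(p)|<r)\to0.$$
Together with \eqref{local-jump}, this gives $P(|\Delta U_n(p)-\Delta U(p)|>2r)\to0$. The first statement follows by Lemma \ref{aligned-equiv}.

For the second, it suffices to prove that $E\chi(U_n)(s_n)-E\chi(U)(s_n)\to0$ whenever $s_n\to p\in[0,1]$. If $p\in(0,1)$, then \eqref{local} and \eqref{local-jump} show that, a.s.,
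$$|U_n(s_n)-U(s_n)|\leq|\Delta U_n(p)-\Delta U(p)|+o(1).$$
If $p\in\{0,1\}$, then $U_n(s_n)-U(s_n)\to0$ a.s., because time changes fix the endpoints. Since $\|U_n\|\to\|U\|\neq1$ a.s., in all cases $\chi(U_n)(s_n)-\chi(U)(s_n)\to0$ in probability. The variables $\|\chi(U_n)\|$ are bounded if $\alpha\leq1$, and uniformly integrable by Karamata's theorem if $\alpha>1$. So we can take expectations.
\end{pf}

\begin{pf}[Proof of b) $\Rightarrow$ c)]
Consider
$$Y_{n,\e}=\frac1{a_n}\sum_{i=1}^nX_i1_{\{\|X_i\|>a_n\e\}}-\int_{B_\e}\chi\,d\mu_n\ \eqd\ \sum_{l=1}^{K_n}U_{n,l}-\mu_n(B_\e)E\chi(U_n).$$
Here the $U_{n,l}$ are independent copies of $U_n$, and $K_n$ is an independent binomial variable which converges in law to a Poisson variable of mean $\nu(B_\e)$. By Lemma \ref{big} the centering term converges uniformly, so it is aligned along the identity, as is $(U_n)$. Conditioning on $K_n$ and using Lemma \ref{joint}, we obtain $Y_{n,\e}\tod Y_\e$ in $\bD$. The limit $Y_\e$ is a shifted compound Poisson element, whose characteristic function is \eqref{chf} with $t=1$ and the integral restricted to $B_\e$.

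The difference $S_n(1)-Y_{n,\e}$ equals $R_{n,\e}-ER_{n,\e}$ if $\alpha\geq1$, and $R_{n,\e}$ if $\alpha<1$. Let $\pi$ be the Prokhorov distance between laws on $(\bD,d^0_{J_1})$. By Assumption N if $\alpha\geq1$, and by \eqref{karamata} if $\alpha<1$,
$$\lim_{\e\downarrow0}\limsup_{n\to\infty}\pi(S_n(1),Y_\e)=0.$$
So the laws of $S_n(1)$ form a Cauchy sequence for the complete metric $\pi$. Therefore $S_n(1)\tod Y$ for some $Y$ in $\bD$, and $Y_\e\tod Y$ as $\e\downarrow0$. It follows that $Y$ has the characteristic function \eqref{chf} with $t=1$ when all $s_j\in\cC_Y$. By right-continuity and dominated convergence, this extends to all $s_j$.

Now apply Theorem \ref{main1}. For each $\ell$, the process $\ell(Z(\cdot))$ is a real L\'evy process with $\ell(Z(1))\eqd\ell(Y)$. So \eqref{chf} holds for all $t$.
\end{pf}

\begin{pf}[Proof of c) $\Rightarrow$ d) $\Rightarrow$ a)]
The first implication is Lemma \ref{compare}. Assume d). The law of $Z$ is determined by its finite-dimensional distributions, so by Corollary \ref{embedding} we may take its paths in $\bD_u([0,\infty);\bD)$. As $\|Z(1)-Z(1-h)\|\eqd\|Z(h)\|\to0$ when $h\downarrow0$, the process $Z$ is a.s.\ continuous at $t=1$. Hence $S_n(1)\tod Z(1)$. This limit is $\alpha$-stable with L\'evy measure $\nu\neq0$.
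\end{pf}

\subsection{Necessity}

\begin{pf}[Proof of a) $\Rightarrow$ b)]
Apply Theorem \ref{main1} with $k_n=n$ and $X_{n,i}=X_i/a_n-b_n/n$, and keep the notation of Section \ref{section-invariance}. By Lemma \ref{small-time}, $\|X_{n,1}\|\to0$ in probability. Since $a_n\to\infty$,
\begin{equation}
\label{bn}
\|b_n\|/n\to0.
\end{equation}

{\em Step 1: the L\'evy measure.} Let $N$ be the point process of the pairs $(t,Z(t)-Z(t-))$ with $Z(t)\neq Z(t-)$. As $Z$ is c\`adl\`ag for the uniform norm, $N((0,t]\times B_\e)<\infty$. For disjoint Borel sets $A_1,\dots,A_m\subset B_\e$, the counting process $(N((0,t]\times A_j))_{j\leq m}$ has independent and stationary increments, and its jumps are unit coordinate vectors. Its coordinates are therefore independent Poisson processes. Thus $N$ is a Poisson random measure of intensity ${\rm Leb}\times\nu$, for a measure $\nu$ with $\nu(\{0\})=0$ and $\nu(B_\e)<\infty$ for all $\e>0$.

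If $\ell:\bD\to\bR^m$ is linear, measurable and continuous for the uniform norm, then $\ell(Z(\cdot))$ is a L\'evy process whose jumps are the images of those of $Z$. Its L\'evy measure is $\nu\circ\ell^{-1}$ with the origin removed. In particular, $\nu$ is the L\'evy measure of $Y$, and $\nu\neq0$.

These projections determine $\nu$. Indeed, they determine its finite restrictions to the sets $\{|x(s)|>\eta\}$, countably many of which cover $\bD\setminus\{0\}$. Since $Y$ is $\alpha$-stable, it follows that $\nu(rA)=r^{-\alpha}\nu(A)$ for all $r>0$. So \eqref{def-nu} holds with $c\Gamma_1(A)=\nu(\|x\|>1,\,x/\|x\|\in A)$.

\vspace{1mm}
{\em Step 2: regular variation.} By Skorokhod's representation, we may assume that $\Sigma_n\to Z$ a.s.\ in $\bD_T$ with $T=2$. The elements $W_{n,i}=\Sigma_n(i/n)-\Sigma_n((i-1)/n)+b_n/n$, $i\leq2n$, are i.i.d.\ with the law of $X/a_n$. Fix $\e>0$. Almost surely, $Z$ has no jump at time $1$ and no jump of norm $\e$.

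Fix such an outcome and take $\rho_n,\lambda_n$ as in \eqref{conv-DT}. By \eqref{conv-DT} and \eqref{bn}, for large $n$ the relation $i/n=\rho_n(t)$ is a bijection between the indices with $W_{n,i}\in B_\e$ and the finitely many times $t\leq 2$ with $Z(t)-Z(t-)\in B_\e$. Under this bijection, $i\leq n$ if and only if $t<1$. Moreover,
\begin{equation}
\label{same-lambda}
W_{n,i}\circ\lambda_n\to Z(t)-Z(t-),\qquad\Sigma_n(1)\circ\lambda_n\to Z(1),\qquad\Sigma_n(2)\circ\lambda_n\to Z(2)
\end{equation}
uniformly. So for every bounded continuous $f\geq0$ on $\bD$, the sum $\sum_{i\leq n}(f1_{B_\e})(W_{n,i})$ converges a.s.\ to $\int_{(0,1]\times B_\e}f(x)N(dt,dx)$. Taking Laplace transforms,
$$\Big(1-\frac1n\int_{B_\e}(1-e^{-f})d\mu_n\Big)^n\to\exp\Big\{-\int_{B_\e}(1-e^{-f})d\nu\Big\}.$$
Hence $\int_{B_\e}g\,d\mu_n\to\int_{B_\e}g\,d\nu$ for all continuous $g:\bD\to[0,1/2]$, and $X\in{\rm RV}(\{a_n\},\nu)$.

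\vspace{1mm}
{\em Step 3: Assumption N.} Put $H=Z(1)-(Z(2)-Z(1))$ and
$$H_\e=\int_{(0,1]\times B_\e}x\,N(dt,dx)-\int_{(1,2]\times B_\e}x\,N(dt,dx).$$
We have $2\Sigma_n(1)-\Sigma_n(2)=\sum_{i\leq n}W_{n,i}-\sum_{n<i\leq2n}W_{n,i}$. Remove the terms in $B_\e$. Since all the limits in \eqref{same-lambda} use the same $\lambda_n$, we get
\begin{equation}
\label{sym-limit}
\|R_{n,\e}-R'_{n,\e}\|\tod\|H-H_\e\|.
\end{equation}
The L\'evy process $Z(\cdot,s)$ has no Gaussian part. By its L\'evy-It\^o decomposition, in which the drifts cancel, $H(s)-H_\e(s)$ is the difference of two independent compensated Poisson integrals of $x(s)$ over $\{\|x\|\leq\e\}$. So
$$E|H(s)-H_\e(s)|^2=2\int_{\|x\|\leq\e}x(s)^2\nu(dx)\to0\quad\mbox{as }\e\downarrow0.$$
For any $\e_k\downarrow0$, the $H_{\e_k}$ are partial sums of independent symmetric elements in $\bD$, and $H$ has paths in $\bD$. By Theorem \ref{th-BR}, they converge uniformly a.s., necessarily to $H$. Thus $\|H-H_\e\|\to0$ in probability. Assumption N follows from \eqref{sym-limit} and Lemma \ref{desym}.

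\vspace{1mm}
{\em Step 4: Assumption J.} By Section \ref{section-RV}, it is enough to prove \eqref{J-seq} with $r=1$ when $\gamma(p)>0$. Let $p_n=\kappa_n(p)$. By Proposition \ref{anchors} and Lemma \ref{aligned-equiv},
$\sum_{i\leq n}\Delta X_{n,i}(p_n)\tod\Delta Y(p)$.
By Step 1, the L\'evy measure of this limit is the image of $\nu$ under $x\mapsto\Delta x(p)$. Theorem \ref{th-Sk} gives $nP(|\Delta X_{n,1}(p_n)|>r)\to\gamma(p)r^{-\alpha}$ for all $r>0$. By \eqref{bn},
\begin{equation}
\label{J-moving}
\mu_n(|\Delta x(p_n)|>1)\to\gamma(p).
\end{equation}
Since $a_n\leq a_{n+1}$, this also gives $\liminf_n\mu_n(|\Delta x(p_{n+1})|>1)\geq\gamma(p)$.

Suppose that $p_n\neq p_{n+1}$ infinitely often, and let $I=[p-\delta,p+\delta]\subset(0,1)$. For such $n$, if large,
$$1_{\{|\Delta x(p_n)|>1\}}+1_{\{|\Delta x(p_{n+1})|>1\}}\leq1_{C_1(I,1)}(x)+1_{C_2(I,1)}(x).$$
By \eqref{portmanteau}, $2\gamma(p)\leq\nu(C_1(I,1))+\nu(C_2(I,1))$. As $\delta\downarrow0$, these two sets decrease to $\{|\Delta x(p)|\geq1\}$ and $\emptyset$. We obtain $2\gamma(p)\leq\gamma(p)$, which is absurd. So $(p_n)$ is eventually constant, hence eventually equal to $p$, and \eqref{J-moving} is the required relation.
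\end{pf}

\begin{pf}[Proof of Corollary \ref{cor-RV}]
Let $(X_i)$ be independent copies of $Y$. By stability, $n^{-1/\alpha}\sum_{i\leq n}X_i$ has the finite-dimensional distributions of $Y+b_n$, for some function $b_n$ on $[0,1]$. If $(s_k)$ is strictly monotone with limit $s$, then $Y(s_k)$ and $Y(s_k)+b_n(s_k)$ both converge in law. So $b_n(s_k)$ converges, and its limit is $b_n(s)$ if $s_k\downarrow s$. Thus $b_n\in\bD$, and statement a) of Theorem \ref{main2} holds with $a_n=n^{1/\alpha}$.
\end{pf}

\section{Existence: proof of Theorem \ref{main3}}
\label{section-existence}

In this section, we derive Assumption N from the rate of approximation by step functions, and we show that the resulting condition cannot be improved. The letter $\xi$, with indices, denotes independent symmetric signs.

\subsection{A test for negligibility}

We begin with a chaining estimate in which the $j$-th function is resolved only up to about $2^j$ steps.

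\begin{lemma}
\label{chaining}
Let $\beta\in[1,2)$ and let $\theta$ be a rate with $\sum_mm^{-1/\beta}\theta_m<\infty$. There are numbers $\phi_L\to0$, depending only on $\beta$ and $\theta$, such that
$$E\Big\|\sum_{2^L\leq j\leq n}\xi_jx_j\Big\|\leq\phi_L$$
for all $n$ and all $x_j\in\bD$ with $|x_j|_\theta\leq j^{-1/\beta}$.
\end{lemma}

\begin{pf}
For $k\geq0$, choose a step function $y_{j,k}$ with at most $2^{2^k}$ jumps such that $\|x_j-y_{j,k}\|\leq2j^{-1/\beta}\theta_{2^k}$. Put $y_{j,-1}=0$, $\theta_{1/2}=1$ and $d_{j,k}=y_{j,k}-y_{j,k-1}$. Then $d_{j,k}$ has at most $2^{2^k+1}$ jumps, and $\|d_{j,k}\|\leq4j^{-1/\beta}\theta_{2^{k-1}}$.

For $j$ in the block $A_l=\{j\leq n;\,2^l\leq j<2^{l+1}\}$, write $x_j=(x_j-y_{j,l})+\sum_{k=0}^ld_{j,k}$. The vector $(d_{j,k}(s))_{j\in A_l}$ takes at most $2^{l+2^k+2}$ values as $s$ varies. We use the subgaussian bound
$E\max_{i\leq M}|\sum_j\xi_ja_{ij}|\leq(2\log(2M))^{1/2}\max_i(\sum_ja_{ij}^2)^{1/2}$.
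With $b=1/\beta-1/2>0$, it gives
$$E\Big\|\sum_{j\in A_l}\xi_jx_j\Big\|\leq\psi_l:=2\cdot2^{l(1-1/\beta)}\theta_{2^l}+C\sum_{k=0}^l(l+2^k)^{1/2}2^{-lb}\theta_{2^{k-1}}.$$
For $l\geq k$ we have $l+2^k\leq2^{k+1}(1+l-k)$. Hence $\sum_{l\geq k}(l+2^k)^{1/2}2^{-lb}\leq C'2^{k(1-1/\beta)}$, and
$$\sum_{l\geq0}\psi_l\leq C''\sum_{k\geq0}2^{k(1-1/\beta)}\theta_{2^{k-1}}.$$
The last series converges by Cauchy's condensation test. Take $\phi_L=\sum_{l\geq L}\psi_l$.
\end{pf}

If $X\in{\rm RV}(\{a_n\},\nu)$, then $(a_n)$ is regularly varying with index $1/\alpha$. By Potter's bounds, for every $\beta>\alpha$ there is $C_0\geq1$ such that
\begin{equation}
\label{potter}
a_k/a_n\leq C_0(k/n)^{1/\beta}\quad\mbox{for all }1\leq k\leq n.
\end{equation}
If $n^{-1/\alpha}a_n$ is bounded away from $0$ and $\infty$, this holds also with $\beta=\alpha$.

\begin{theorem}
\label{test-N}
Let $X\in{\rm RV}(\{a_n\},\nu)$ with $\alpha\in[1,2)$, and let $\beta\in[\alpha,2)$ satisfy \eqref{potter}. Let $\theta$ be a rate with $\sum_mm^{-1/\beta}\theta_m<\infty$. If $P(|X|_\theta>r)=O(P(\|X\|>r))$ as $r\to\infty$, then Assumption N holds.
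\end{theorem}

\begin{pf}
There is $C_1\geq1$ such that $P(|X|_\theta>a_k)\leq C_1/k$ for all $k\geq1$. For $u\in(0,1]$, put $k=[n(u/C_0)^\beta]$. If $k\geq1$, then $a_k\leq a_nu$ by \eqref{potter}. If $k=0$, then $n<(C_0/u)^\beta$. In both cases,
$$nP(|X|_\theta>a_nu)\leq C_2u^{-\beta},\qquad C_2=2C_1C_0^\beta.$$
Let $M_1\geq\dots\geq M_n$ be the ordered values of $|X_1|_\theta/a_n,\dots,|X_n|_\theta/a_n$, and let $K^\beta=2eC_2$. For $K^\beta\leq j\leq n$,
$$P(M_j>Kj^{-1/\beta})\leq\binom nj\Big(\frac{C_2\,j}{K^\beta n}\Big)^j\leq2^{-j}.$$

Let $y_i=a_n^{-1}X_i1_{\{\|X_i\|\leq a_n\e\}}$ and $2^L\geq K^\beta$. Condition on $(X_i)$ and order the $y_i$ by decreasing $|X_i|_\theta$. The first $2^L-1$ terms have norms at most $\e$. Outside an event of probability $2^{1-2^L}$, Lemma \ref{chaining} applies to the remaining terms divided by $K$. So, for all $n$,
$$P\Big(\Big\|\sum_{i=1}^n\xi_iy_i\Big\|>\delta\Big)\leq2^{1-2^L}+\frac{2^L\e+K\phi_L}{\delta}.$$
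By symmetry, $P(\|R_{n,\e}-R'_{n,\e}\|>2\delta)$ is at most twice the left-hand side. Let $\e\downarrow0$, then $L\to\infty$, and apply Lemma \ref{desym}.
\end{pf}

\subsection{Sharpness}

The next lemma places independent signs on a rapidly branching tree of intervals. A random shift removes the fixed discontinuities.

\begin{lemma}
\label{tree}
For every rate $\theta$, there is a symmetric random element $V$ in $\bD$ such that:\\
a) $1\leq|V(s)|\leq3$ for all $s$, and $e_m(V)\leq\theta_m$ for all $m$;\\
b) $P(\Delta V(s)\neq0)=0$ for all $s$;\\
c) for independent copies $V_j$ of $V$ and all $w_1,\dots,w_n\geq0$,
$$E\Big\|\sum_{j=1}^nw_jV_j\Big\|\geq\frac14\sum_{j=1}^nw_j\theta_{8j},\qquad{\rm Var}\Big(\Big\|\sum_{j=1}^nw_jV_j\Big\|\Big)\leq18\sum_{j=1}^nw_j^2.$$
\end{lemma}

\begin{pf}
Put $N_0=1$, $N_k=2^{2^k+1}N_{k-1}$ and $c_k=\theta_{2^{k+2}}-\theta_{2^{k+3}}$. Let $U$ be uniform on $(0,1/2)$ and independent of the signs. Define
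$$V(s)=2\xi_0+\sum_{k\geq1}c_k\,\xi_{k,[N_ks+U]}.$$
Since $\sum_kc_k=\theta_8\leq1$, the series converges uniformly and $1\leq|V|\leq3$. The $k$-th term can jump only at the $N_k$ points $(i-U)/N_k$, which gives b). The terms of index at most $k$ have together at most $2N_k\leq2^{2^{k+2}}$ jumps. So for $k\geq1$ and $2^{k+2}\leq m<2^{k+3}$, we have $e_m(V)\leq\sum_{l>k}c_l=\theta_{2^{k+3}}\leq\theta_m$. For $m<8$, we have $e_m(V)\leq\theta_8\leq\theta_m$. This proves a).

Changing $V_j$ changes the norm in c) by at most $6w_j$. The variance bound is thus the Efron-Stein inequality.

For the mean, let $\xi^{(j)}_{k,i}$ be the signs of $V_j$, and put $G_{k,i}=\sum_jw_j\xi^{(j)}_{k,i}$. These variables are i.i.d.\ and centered. On the interval $I_{k,i}=[i/N_k,(i+1/2)/N_k]$, the $k$-th terms of $\sum_jw_jV_j$ add up to $c_kG_{k,i}$, whatever the shifts. Each $I_{k-1,i}$ contains $2^{2^k}$ intervals $I_{k,i'}$. Start from $i_0=0$, and let $i_k$ maximize $G_{k,i}$ subject to $I_{k,i}\subset I_{k-1,i_{k-1}}$ (taking the smallest maximizer). At the point $s=i_K/N_K$, the terms of index $k>K$ are $c_kG_{k,N_ks}$. They are centered, as is the constant term. Letting $K\to\infty$, we obtain
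$$E\Big\|\sum_jw_jV_j\Big\|\geq\sum_{k\geq1}c_k\,E\max_{0\leq i<2^{2^k}}G_{k,i}.$$
By Jensen's inequality, the last expectation does not increase if we drop the terms $j>2^k$ from each $G_{k,i}$. Put $h_k=\sum_{j\leq2^k\wedge n}w_j$. Each truncated variable equals $h_k$ with probability at least $2^{-2^k}$. Their maximum therefore equals $h_k$ with probability at least $1-1/e$, and it is always at least $-h_k$. Its mean is at least $(1-2/e)h_k\geq h_k/4$. Finally,
$$\sum_{k\geq1}c_kh_k=\sum_{j=1}^nw_j\sum_{k\geq1,\,2^k\geq j}c_k\geq\sum_{j=1}^nw_j\theta_{8j},$$
because the smallest $k$ in the inner sum satisfies $2^k\leq2j$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main3}]
The first sentence of a) follows from Corollary \ref{embedding}, which provides a motion $Z$ with paths in $\bD_u([0,\infty);\bD)$. Any motion $Z'$ corresponding to $\nu$ has the same finite-dimensional distributions as $Z$. Hence, a.s., the uniform limits of $Z'(q)$ as $q\downarrow t$, $q\in\bQ$, exist for all $t$, and they define the required modification.

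Given $\nu$, let $X=RW$, where $W$ has law $\Gamma_1$ and $R$ is independent of $W$ with $P(R>r)=r^{-\alpha}$ for $r\geq1$. With $a_n=(n/c)^{1/\alpha}$, the measure $\mu_n$ is the restriction of $\nu$ to $B_{1/a_n}$. So $X\in{\rm RV}(\{a_n\},\nu)$ and Assumption J holds. If $\alpha<1$, Assumption N is automatic. If $\alpha\geq1$, condition \eqref{series-cond} holds and $E|W|_\theta^\alpha<\infty$, then $P(|X|_\theta>r)\leq r^{-\alpha}E|W|_\theta^\alpha$, and Assumption N follows from Theorem \ref{test-N} with $\beta=\alpha$. In both cases the motion exists, by Theorem \ref{main2}.

Suppose now that \eqref{series-cond} fails. Take $V$ from Lemma \ref{tree}, and define $\nu$ by $c\Gamma_1(A)=E[\|V\|^\alpha1_A(V/\|V\|)]$. By parts a) and b) of the lemma, $\Gamma_1$ satisfies Assumptions A and B, and $|z|_\theta=1$ almost everywhere. Let $R_1>R_2>\dots$ be the points of a Poisson process on $(0,\infty)$ of intensity $\alpha r^{-\alpha-1}dr$, independent of $(V_j)$. The points $R_jV_j$ form a Poisson process with the symmetric intensity $\nu$. So the series $Y(s)=\sum_jR_jV_j(s)$ converges a.s.\ for each $s$, and $Y$ has the characteristic function \eqref{chf} with $t=1$.

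If the motion existed, $Y^*=\sup_{s\in\bQ\cap[0,1]}|Y(s)|$ would be finite a.s. Put $Y_n^*=\|\sum_{j\leq n}R_jV_j\|$. Changing the signs of all $V_j$ with $j>n$ shows that $P(Y_n^*>r)\leq2P(Y^*>r)$, so $(Y_n^*)$ would be tight. But $j^{1/\alpha}R_j\to1$ a.s. Hence $\sum_jR_j\theta_{8j}=\infty$ and $\sum_jR_j^2<\infty$ a.s. By Lemma \ref{tree}.c) and Chebyshev's inequality, applied conditionally on $(R_j)$, we get $Y_n^*\to\infty$ in probability. This is a contradiction.
\end{pf}

\section{Examples}
\label{section-examples}

In this section, we give two applications of the existence and negligibility criteria. We then show that neither Assumption J nor Assumption N can be omitted.

\begin{example}[Finite $q$-variation]
\label{ex-var}
For $1\leq q<\infty$, let ${\rm var}_q(x)=\sup(\sum_i|x(s_i)-x(s_{i-1})|^q)^{1/q}$, the supremum being over all partitions of $[0,1]$. Starting from $0$, stop each time $x$ has moved by more than $u$ since the previous stop. There are at most $({\rm var}_q(x)/u)^q$ stops, so $e_m(x)\leq2^{-m/q}{\rm var}_q(x)$. By Theorem \ref{test-N}, a regularly varying $X$ satisfies Assumption N as soon as
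$$P({\rm var}_q(X)>r)=O(P(\|X\|>r))\quad\mbox{for some }q<\infty.$$
For such $X$, and for every $\alpha\in(0,2)$, the functional limit theorem is equivalent to Assumption J. This includes all regularly varying processes with monotone paths.
\end{example}

\begin{example}[A moment condition]
Let $\alpha\in[1,2)$, and let $W$ be a random element in $\bD$ with $0<E\|W\|^\alpha<\infty$. Define $\nu$ by $c\Gamma_1(A)=E[\|W\|^\alpha1_A(W/\|W\|)]$. Suppose that, for some $q>\alpha/2$, $b>0$ and a continuous non-decreasing $F$,
$$E\big(|W(u)-W(s)|^q|W(s')-W(u)|^q\big)\leq(F(s')-F(s))^{1+b}\quad\mbox{for }s\leq u\leq s'.$$
Then the motion corresponding to $\nu$ exists. The criteria of \cite{basse-rosinski13,davydov-dombry12,RS15} for c\`adl\`ag stable processes require in addition a moment bound on single increments.

To prove the claim, split $[0,1]$ into $2^{m-1}$ closed intervals $I$ with equal increments of $F$. Let $L_I$ be the supremum of $|W(u)-W(s)|\wedge|W(s')-W(u)|$ over $s\leq u\leq s'$ in $I$. If $L_I<r$, then on $I$ the path is within $2r$ of a function with one step. The step is placed where the distance from the value at the left endpoint first exceeds $2r$. By Theorem 10.3 of \cite{billingsley99}, $P(L_I\geq r)\leq Cr^{-2q}2^{-m(1+b)}$. Hence $P(e_m(W)>2r)\leq Cr^{-2q}2^{-mb}$. With $\theta_m=2^{-mb/(4q)}$, we get $P(\sup_me_m(W)/\theta_m>r)\leq C'r^{-2q}$. So $c\int|z|_\theta^\alpha\Gamma_1(dz)=E|W|_\theta^\alpha<\infty$, and Theorem \ref{main3}.b) applies.
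\end{example}

\begin{example}[Failure of Assumption J]
Let $W$ have any law $\Gamma_1$ on $\SD$ with $P(\Delta W(p)\neq0)>0$ for some $p\in(0,1)$. Let $R$ be independent of $W$, with $P(R>r)=r^{-\alpha}$ for $r\geq1$. Let $\lambda_r\in\Lambda_1$ be linear on $[0,p]$ and on $[p,1]$, with $\lambda_r(p)=p+(1-p)/(2r)$. Since $\lambda_r$ tends to the identity as $r\to\infty$, the elements $X=RW$ and $X'=R\,(W\circ\lambda_R)$ are regularly varying with $a_n=n^{1/\alpha}$ and the same measure $\nu$. If $\alpha<1$ or $W$ is monotone, both satisfy Assumption N. The first satisfies Assumption J. The second does not, because $\Delta X'(p)=0$ a.s. So the functional limit theorem holds for $X$ and fails for $X'$.
\end{example}

\begin{example}[Failure of Assumption N]
Let $\alpha\in(1,2)$, and take $V$ from Lemma \ref{tree} with $\theta_m=1/\log(m+2)$. Let $X=\zeta+V$, where $\zeta$ is an independent real symmetric $\alpha$-stable variable. As $\|V\|\leq3$, the element $X$ is regularly varying with $a_n=n^{1/\alpha}$, and $\Gamma_1$ is uniform on the constant functions $1$ and $-1$. Assumptions A, B and J hold, and the corresponding motion exists, being constant in $s$. However, $\|\sum_{j\leq n}V_j\|$ has mean at least $n\theta_{8n}/4$ and variance at most $18n$. Hence $\|S_n(1)\|\to\infty$ in probability.
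\end{example}

\appendix

\section{Auxiliary results from the literature}
\label{appendixA}

We state here three known theorems in the form in which they were used. The first is due to Skorokhod \cite{skorokhod57}, together with the classical convergence criterion for triangular arrays; see Chapters 15 and 16 of \cite{kallenberg02}.

\begin{theorem}
\label{th-Sk}
For each $n$, let $(\zeta_{n,i})_{i\geq1}$ be i.i.d.\ vectors in $\bR^m$. Suppose that $k_n\to\infty$ and $\sum_{i\leq k_n}\zeta_{n,i}\tod\zeta$. Then $\zeta$ is infinitely divisible, and $k_nP(|\zeta_{n,1}|>r)\to\Pi(|y|>r)$ for every $r>0$ with $\Pi(|y|=r)=0$, where $\Pi$ is the L\'evy measure of $\zeta$. Moreover, $\sum_{i\leq[k_n\cdot]}\zeta_{n,i}$ converges in distribution in $\bD([0,\infty);\bR^m)$ to the L\'evy process which has the law of $\zeta$ at time $1$.
\end{theorem}

The second is the inequality of \cite{montgomery-smith93}; see also Theorem 1.1.5 of \cite{delapena-gine99}. It is stated there for Banach spaces. The form below follows by applying it to finitely many functionals and passing to the limit.

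\begin{theorem}
\label{th-MS}
Let $q=\sup_j|\ell_j|$, where $(\ell_j)$ is a countable family of measurable linear functionals on $\bD$. If $\Sigma_k$ are the partial sums of i.i.d.\ random elements in $\bD$, then
$$P\Big(\max_{k\leq n}q(\Sigma_k)>r\Big)\leq9P(q(\Sigma_n)>r/30)\quad\mbox{for all }r>0.$$
\end{theorem}

The third is the It\^o-Nisio theorem of Basse-O'Connor and Rosi\'nski, Theorem 2.1.(i) of \cite{basse-rosinski13}.

\begin{theorem}
\label{th-BR}
If the partial sums of independent symmetric random elements in $\bD$ converge in finite-dimensional distributions to a process with paths in $\bD$, then they converge uniformly on $[0,1]$ almost surely.
\end{theorem}

\end{document}
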